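\documentclass[pdflatex,sn-mathphys-num]{sn-jnl}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[A Reciprocally Licensed Quantum Computer]{The Economics of a Reciprocally Licensed Quantum Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Bova and Melko argue that an open-source quantum computer might shorten the path to fault tolerance and benefit proprietary firms. We prove a stronger, equilibrium version of this claim. In our model of the race, the project asks its users to share every layer of their stacks except the qubit hardware. Research teams are alike in advance and extra options never hurt, but the technology is otherwise arbitrary. We show that: 1.) once the project reaches an explicit threshold size, which can be a single team, every firm joins in the unique equilibrium (subject to a condition that rules out indifference), and fault tolerance arrives at the earliest date the industry's teams can achieve; 2.) no license in a broad class guarantees this outcome with a smaller project; 3.) under free entry, the licensed industry is at least as fast as any self-financing alternative; and 4.) every firm gains whenever working designs are sufficiently scarce. In Bova and Melko's example of 100,000 configurations, nine one-team firms can assemble 9 configurations on their own, 280 with a permissively licensed project, and all 100,000 with a reciprocal project of the same size.}

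\maketitle

\section{Introduction}\label{sec1}

Open-source projects publish their designs on one of two kinds of terms. A permissive license lets anyone use the designs and asks for nothing in return. A reciprocal license, such as the GNU General Public License, asks users to share their own related work. The economics literature has studied this choice mostly for software. Its findings include that: 1.) reciprocal terms can help to sustain sharing that would otherwise unravel \cite{GH}, 2.) they can raise expected profits when firms do not yet know who will innovate first \cite{Scotchmer}, and 3.) open and proprietary firms can coexist in equilibrium \cite{Llanes}. The effect of openness on speed is less settled. In a recent model of AI development, for example, complete publication removes the contest between laboratories and slows research \cite{Gan}.

Bova and Melko \cite{BM} consider an open-source project in quantum computing, where the core technology has yet to be commercialized. A stack with $K$ layers and $N$ approaches per layer has $N^K$ configurations. They argue that the project may reduce this number through benchmarking and hardware agnostic technology, and may let each firm pursue more configurations by lowering the cost of labor. They conclude that it may hasten fault tolerance and complement the proprietary firms. Their argument rests on numerical illustrations and does not model firms' decisions. Each firm still searches its own small part of the stack, and the share of configurations explored remains exponentially small in $K$.

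We show that an open-source project can do much more if it uses a reciprocal license on every layer but one. Our main result, Theorem~\ref{thm:main}, concerns firms with $B_1\le\dots\le B_n$ research teams. The project draws all of them into sharing, whatever the technology, if and only if its own number of teams is at least
\begin{equation}\label{eq:seed}
b^*=\max_{1\le i\le n}\Big(B_i-\sum_{h<i}B_h\Big).
\end{equation}
The industry then reaches fault tolerance as early as it would under a single owner. The threshold does not depend on $N$, on $K$, or on how the layers interact, and the license requires neither payments nor agreement about which approaches are promising. Theorem~\ref{thm:entry} extends the conclusion to a market with endogenous investment. Theorem~\ref{thm:comp} establishes when the firms gain.

The closest earlier analysis is by Dasaratha \cite{Dasaratha}. His firms combine ideas into technologies, as in \cite{Weitzman98}, and public innovators raise innovation by relaying ideas between them. That result concerns a large market in which all technologies have the same expected value. Tsoy and Konstantinov \cite{TK} show that a firm shares data with a rival only if the rival holds enough data, with a cutoff that depends on demand and on a specified learning curve. Recent work designs data exchanges from which all competitors benefit \cite{Colin} and studies reciprocal access in Cournot markets \cite{Liu}. These papers treat product market competition, which we replace with a race. In return we obtain an exact threshold that holds for any number of unequal firms and for every technology at once. Our results likewise need no specified payoff or contest success function of the kind used to study alliances in \cite{Bloch,Skaperdas}.

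Several ingredients are borrowed. The license resembles the Defensive Patent License \cite{DPL}, restricted to part of the stack, and the idea of protecting one module while opening others appears in \cite{BH}. Participation spreads through a cascade of the kind studied in \cite{Granovetter,Segal}. The step that frees the cascade from assumptions about technology is Lemma~\ref{lem:scale}. It applies the combinatorics of intersecting families of sets \cite{EKR,Katona64}, through Katona's circle argument \cite{Katona72}. To our knowledge this application, and the threshold that follows from it, are new.

\section{The race to fault tolerance}\label{sec2}

The unit of research capacity is a \emph{team}, which develops one approach to each of $K\ge2$ layers. We call layer 1 the bare metal and the others the upper layers. Firm $i$ has $B_i\ge1$ teams, with $B_1\le\dots\le B_n$, and the project has $b\ge1$ teams. The set of all these teams is $\mathcal{M}$, and its size is $M$. Teams come from a finite or countable population.

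For a team $j$ and a finite set of teams $A$ containing $j$, let $t_j(A)\in[0,\infty]$ be the random date at which a machine built on $j$'s bare metal becomes fault tolerant, when it can draw on the upper layers of the teams in $A$. We call the joint distribution of these dates the \emph{landscape}, and we make two assumptions about it.
\begin{enumerate}
\item[(A1)] Extra options never hurt: if $j\in A\subseteq A'$, then $t_j(A')\le t_j(A)$.
\item[(A2)] Teams are alike in advance: relabeling the teams leaves the joint distribution of the dates unchanged.
\end{enumerate}
We write $T(A)=\min_{j\in A}t_j(A)$.

The leading case is the stack of \cite{BM}. Each configuration $x\in\{1,\dots,N\}^K$ has a random development time $\tau(x)$, which is infinite if $x$ is not viable. The date $t_j(A)$ is the least $\tau(x)$ among configurations that take their bare metal from $j$ and each upper layer from some team in $A$. The times $\tau(x)$ may have any joint distribution, so any pattern of complements and substitutes across layers is allowed. Assumption (A2) holds whenever the teams' designs are exchangeable given $\tau$. This permits teams to crowd onto popular approaches, or to design their own layers to fit together. The model also permits a limit on integration. If each team builds only the best machine available to it, of quality $q_j(A)$, and takes a random time $Z_j/q_j(A)$ to do so, then (A1) still holds.

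For counting purposes we use \emph{uniform stack landscapes}. Here the population has $N$ teams, and the approaches at each layer are dealt to them by a uniformly random permutation, independently across layers and of $\tau$. A set of $m$ teams can then assemble $m^K$ configurations, so it can assemble any given one with probability $(m/N)^K$. Two examples recur. In the \emph{needle landscape}, exactly one configuration is viable. In the \emph{independent landscape}, the times $\tau(x)$ are independent and exponential with rate $\lambda$.

The first team to reach fault tolerance wins a prize for its owner, worth $e^{-rt}$ at date $t$, where $r>0$. Ties are broken by independent priorities $\xi_j$, uniform on $[0,1]$, with the lowest winning. If one of the project's teams wins, the machine is open and no firm earns anything. The project is therefore a real competitor. Firms maximize their expected prize.

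A \emph{block} is a nonempty set of teams that use one another's upper layers and no others. Given a finite family $\cP$ of disjoint blocks, let $v(A\mid\cP)$ be the expected prize won by the teams of block $A$, and let $V(\cP)=\sum_{A\in\cP}v(A\mid\cP)$. By (A2), each team in $A$ expects $v(A\mid\cP)/|A|$. We also write
\[
W(m)=\E\,e^{-rT(A)}\quad\text{for }|A|=m
\]
for the value of a block of $m$ teams that has no rivals. By (A1), $W$ is nondecreasing, and $V(\cP)\le W(m)$ whenever $\cP$ contains $m$ teams in total.

A landscape is \emph{regular} if, in every family of blocks, merging two of them brings the industry's first success strictly forward with positive probability. Regularity serves only to rule out indifference. The needle and independent landscapes are regular, because a merger makes new configurations available. So is any mixture that puts positive weight on a regular landscape.

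\section{Why does secrecy leave so much of the stack unexplored?}\label{sec3}

Consider a uniform stack landscape. Without a project, each firm is its own block. Under a permissive license, each firm can also combine the project's designs with its own, including the project's bare metal. No firm gains from publishing in return, since doing so adds only to its rivals' options. Under full sharing, all $M$ teams form one block. The numbers of configurations that the industry can assemble in these three cases are
\begin{equation}\label{eq:counts}
\sum_i B_i^K,\qquad b^K+\sum_i\big[(B_i+b)^K-b^K\big],\qquad M^K .
\end{equation}
The middle expression follows because any two firms have exactly the project's $b^K$ configurations in common. In the needle landscape, the probability of success is the relevant count divided by $N^K$. In the independent landscape, the expected time to fault tolerance is the reciprocal of $\lambda$ times the count.

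\begin{table}[ht]
\caption{Configurations that the industry can assemble, from (\ref{eq:counts}). The last column includes all three mechanisms of \cite{BM}: one layer is solved, two approaches per layer are eliminated, and each firm pursues two approaches. In every column $b=b^*$.}\label{tab1}
\centering
\begin{tabular}{lrrr}
\toprule
Stack $(N,K)$ & $(10,5)$ & $(10,5)$ & $(8,4)$\\
Number of firms & 4 & 9 & 3\\
Teams per firm and in the project & 1 & 1 & 2\\
\midrule
No sharing & 4 & 9 & 48\\
Permissive project & 125 & 280 & 736\\
Full sharing & 3,125 & 100,000 & 4,096\\
\midrule
All configurations & 100,000 & 100,000 & 4,096\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab1} shows how far a permissive project falls short. With two or more firms, the fraction of the $M^K$ configurations that it makes available is at most $n\big((B_n+b)/M\big)^K$, which decays exponentially in $K$. The missing configurations are those that mix the work of different firms.

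Why would a firm keep these configurations out of reach? Sharing strengthens its rivals, and it also gives up an advantage of size. The next lemma shows that this advantage exists in every landscape, including those in which $W$ has decreasing returns.

\begin{lemma}\label{lem:scale}
If $A$ and $A'$ are blocks of $\cP$ with $|A|\le|A'|$, then
\[
\frac{v(A\mid\cP)}{|A|}\le\frac{v(A'\mid\cP)}{|A'|}.
\]
\end{lemma}

\begin{proof}
Let $k=|A|$, $l=|A'|$, $U=A\cup A'$ and $m=k+l$. Fix a realization of the dates and of the priorities, which are almost surely distinct. Define the score $\kappa(X)$ of a set $X$ as the lexicographic minimum of $(t_j(X),\xi_j)$ over $j\in X$. The block with the lowest score wins. By (A1), enlarging a set cannot raise its score.

For a nonempty proper subset $X$ of $U$, let $g(X)$ be the prize that $X$ wins when $U$ is split into the blocks $X$ and $U\setminus X$ and all other blocks are unchanged. This function has two properties.

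First, $X\subseteq Y$ implies $g(X)\le g(Y)$. Indeed, if $X$ wins, then
\[
\kappa(Y)\le\kappa(X)<\kappa(U\setminus X)\le\kappa(U\setminus Y),
\]
so $Y$ also wins, and it does so no later.

Second, two disjoint sets $X$ and $Y$ cannot both have $g>0$. Otherwise
\[
\kappa(X)<\kappa(U\setminus X)\le\kappa(Y)<\kappa(U\setminus Y)\le\kappa(X).
\]

Now place the teams of $U$ on a circle in a fixed order, and call $h$ consecutive teams an $h$-arc. For $z\ge0$, let $f_h(z)$ be the number of $h$-arcs with $g>z$. We claim that
\begin{equation}\label{eq:arcs}
f_k(z)\le \frac{k}{l}\,f_l(z).
\end{equation}
Assume that $f=f_k(z)$ is positive, and fix one $k$-arc $X$ with $g(X)>z$. By the second property, every other such arc meets $X$. It therefore begins or ends at one of the $k-1$ gaps between consecutive teams of $X$. The two $k$-arcs on either side of a gap are disjoint, since $2k\le m$, so at most one of them is counted. Hence $f\le k$.

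Next, suppose that $h<l$ and that the $h$-arcs with $g>z$ start at the positions in a set $Q$. By the first property, the $(h+1)$-arcs that start in $Q\cup(Q-1)$ also have $g>z$. This set is strictly larger than $Q$ unless $Q$ is empty or the whole circle. Since $f+l-k\le l<m$, repeating the step $l-k$ times gives
\[
f_l(z)\ge f+(l-k)\ge f+(l-k)\frac{f}{k}=\frac{l}{k}\,f ,
\]
which proves (\ref{eq:arcs}).

Integrating (\ref{eq:arcs}) over $z$ shows that the sum of $g$ over the $m$ arcs of length $k$ is at most $k/l$ times its sum over the $m$ arcs of length $l$. By (A2), each $k$-arc has expected prize $v(A\mid\cP)$ and each $l$-arc has expected prize $v(A'\mid\cP)$. Taking expectations completes the proof.
\end{proof}

A firm may therefore lose by pooling with a smaller partner on equal terms. The same lemma, read from the smaller partner's side, suggests how the project should proceed.

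\section{How Can a Small Open-Source Project Open the Whole Industry?}\label{sec4}

We give the project the following \emph{reciprocal license}. Any firm may sign. A signatory opens the upper layers of all its teams to the project and to the other signatories, and it may use theirs in return. It keeps its bare metal, and with it the prize if a machine built on that bare metal wins. The signatories and the project thus form one block, which we call the \emph{commons}. Every other firm remains its own block. Firms decide simultaneously, before they learn how their designs will perform.

Retaining exactly one layer matters. If firms retained none, they would have nothing exclusive to sell. If they retained two, nobody could assemble a configuration that took those layers from different firms. With one layer retained and everyone signing, each configuration can be built by the owner of its bare metal. There is some precedent for this division, as several vendors already offer open control interfaces for proprietary hardware \cite{Malarchick}.

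\subsection{As a catalyst for sharing}

A firm that is no larger than the commons captures at least a proportional share of the value that its signature creates.

\begin{lemma}\label{lem:join}
Let $\cP'$ be obtained from $\cP$ by merging blocks $A$ and $A'$, where $|A|\le|A'|$, and let $\sigma=|A|/(|A|+|A'|)$. The merger raises the expected prize of the teams in $A$ by at least $\sigma\,[V(\cP')-V(\cP)]$. This amount is nonnegative, and it is positive in a regular landscape.
\end{lemma}

\begin{proof}
After the merger, the teams in $A$ expect $\sigma\,v(A\cup A'\mid\cP')$. Before it, by Lemma~\ref{lem:scale}, they expect at most $\sigma\,[v(A\mid\cP)+v(A'\mid\cP)]$. The merger leaves the score of every other block unchanged and weakly lowers the best score among that block's rivals, so no other block gains. Therefore
\[
v(A\cup A'\mid\cP')-v(A\mid\cP)-v(A'\mid\cP)\ge V(\cP')-V(\cP).
\]
By (A1), the industry's first success comes no later after the merger, so the right side is nonnegative. It is positive under regularity.
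\end{proof}

Let $c$ be the largest index such that
\begin{equation}\label{eq:ladder}
B_i\le b+\sum_{h<i}B_h\qquad\text{for every } i\le c,
\end{equation}
with $c=0$ if $B_1>b$. By (\ref{eq:seed}), $c=n$ if and only if $b\ge b^*$.

To show that this threshold cannot be lowered by changing the terms, we compare the reciprocal license with a broad class of alternatives. A \emph{sharing license} assigns, for each set of signatories, a set $A_j$ of teams on which each team $j$ may draw. This set includes all teams with the same owner as $j$. We require only that: 1.) no one else draws on the teams of a non-signatory, 2.) a signature takes no access away from anyone, and 3.) each signatory opens at least one of its teams to the project's teams. The lowest pair $(t_j(A_j),\xi_j)$ wins, and no money changes hands. The class contains the reciprocal license, as well as licenses with partial contributions or with access that varies by firm.

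\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Under the reciprocal license, in every regular landscape, firms $1,\dots,c$ sign in every Nash equilibrium. If $b\ge b^*$, then signing by all firms is the only outcome that survives iterated elimination of strictly dominated strategies. Fault tolerance then arrives at date $T(\mathcal{M})$, which in every realization is the earliest date attainable under any allocation of access among the $M$ teams.
\item[(b)] If $b<b^*$, then for every $K\ge2$ and $N\ge M$ there is a regular uniform stack landscape with the following property. Under every sharing license, there is a Nash equilibrium in which firms $c+1,\dots,n$ stay out and fault tolerance arrives later than $T(\mathcal{M})$ with positive probability.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $i\le c$, and suppose that firms $1,\dots,i-1$ sign. Whatever the remaining firms do, the commons without firm $i$ has at least $B_i$ teams, by (\ref{eq:ladder}). By Lemma~\ref{lem:join}, firm $i$ strictly prefers to sign. Induction on $i$ eliminates staying out for firms $1,\dots,c$ in turn. If $c=n$, the commons is $\mathcal{M}$. Under any other allocation of access, (A1) gives $t_j(A_j)\ge t_j(\mathcal{M})\ge T(\mathcal{M})$ for every team $j$.

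(b) Let $s=b+\sum_{h\le c}B_h$, so that $s<B_{c+1}$. Call firms $c+1,\dots,n$ large, and call the $s$ teams outside these firms small. We first consider the landscape
\[
\tau(x)=\begin{cases}x_1,& x_2>s,\\ \infty,& x_2\le s,\end{cases}
\]
in which $s$ approaches to layer 2 are useless and the bare metal otherwise determines the date. Each large firm holds more than $s$ approaches to layer 2, so it always holds a useful one. The dates of its teams therefore do not depend on the license. Its signature can only bring its rivals' dates forward, so signing does not raise its prize in any realization.

Fix a large firm $i$, and suppose that the other large firms stay out. Let $E_i$ be the event that the small teams hold exactly the useless approaches to layer 2, a project team holds bare metal approach 1, and a team of firm $i$ holds bare metal approach 2. Its probability is at least $\eta=N^{-2}\binom{N}{s}^{-1}$. Suppose that $E_i$ occurs. If firm $i$ stays out, no small team can finish, and firm $i$ wins at date 2. If it signs, the project obtains a useful approach to layer 2 and wins at date 1. Signing therefore costs firm $i$ at least $\eta e^{-2r}$ in expectation, whatever firms $1,\dots,c$ do.

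Now mix this landscape with the independent landscape, giving the latter a weight $\varepsilon>0$ such that $\varepsilon<(1-\varepsilon)\eta e^{-2r}$. The mixture is a regular uniform stack landscape. Since prizes lie in $[0,1]$, each large firm still strictly prefers to stay out when the others do. Hold the large firms out, and let firms $1,\dots,c$ play any equilibrium, possibly mixed, of the finite game that remains. The result is a Nash equilibrium. When the first landscape is drawn and $E_n$ occurs, fault tolerance arrives at date 2, whereas $T(\mathcal{M})=1$.
\end{proof}

The project required by Theorem~\ref{thm:main} can be very small. If the firms are of equal size, it needs to match only one of them, however many there are. If they have 1, 2, 4, 8 and 16 teams, a single team suffices. What the project must bridge is the largest gap between a firm and all the firms below it combined. In Table~\ref{tab1}, the row for full sharing is the unique equilibrium of the needle and independent landscapes. In the middle column, changing the license alone raises the probability of finding the needle from $0.28\%$ to one.

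The proof of part (a) uses only each firm's own expected payoff. Firms may therefore have different discount rates and different beliefs about the landscape, provided that each belief is regular and satisfies (A1) and (A2). Without regularity, the same induction shows that all firms sign when $b\ge b^*$, provided that indifferent firms sign.

\subsection{As a commons that withstands large firms and rival consortia}

Firms might try to leave the commons together, or to hold back some of their teams. Neither pays as long as half of the industry remains.

\begin{proposition}\label{prop:secede}
Suppose that all firms have signed. In every landscape, no group of firms can raise its joint payoff by withdrawing at most $M/2$ of its teams and arranging them in separate blocks. Signing by all firms is a Nash equilibrium in every landscape if and only if $B_n\le M/2$.
\end{proposition}

\begin{proof}
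Let the group own $D$ teams, and let $V\le W(M)$ be the total expected prize after the withdrawal. The commons is still a largest block, so by Lemma~\ref{lem:scale} each of its teams expects at least $V/M$. The $M-D$ teams outside the group are all in the commons. The group thus expects at most $DV/M\le DW(M)/M$, which is its payoff before the withdrawal. This proves the first claim, and with it the sufficiency of $B_n\le M/2$.

If $B_n>M/2$, use the landscape from the proof of Theorem~\ref{thm:main}(b), with firm $n$ as the only large firm and $s=M-B_n<B_n$. Firm $n$ then strictly prefers to stay out.
\end{proof}

The threshold $b^*$ guards against the worst landscape, and particular landscapes may need less. In the needle landscape, a firm with $B$ teams that joins a commons of $aB$ teams multiplies its payoff by $(1+a)^{K-1}$, so a one-team project attracts every firm. A similar conclusion holds when there are many viable configurations and the rivalry is direct.

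\begin{proposition}\label{prop:indep}
In the independent landscape, for every $b\ge1$, signing is strictly dominant for firms $1,\dots,n-1$. Firm $n$ then strictly prefers to sign if $B_n\le M/2$ or $r/\lambda\ge B_n^K$.
\end{proposition}

\begin{proof}
Blocks finish at independent exponential times, so a block of $m$ teams expects $m^K/(r/\lambda+\sum_{A\in\cP}|A|^K)$. Consider a firm with $B$ teams that faces a commons of $aB$ teams. Let $RB^K$ be the sum of $r/\lambda$ and the $K$th powers of the sizes of the other non-signatories. The reciprocal of the firm's payoff is $1+a^K+R$ if it stays out, and $1+a+R(1+a)^{1-K}$ if it signs. Signing is strictly better exactly when
\begin{equation}\label{eq:indep}
R\,\big[1-(1+a)^{1-K}\big]>a-a^K .
\end{equation}
This holds if $a\ge1$. If $0<a<1$, convexity of $y\mapsto y^{K-1}$ gives
\[
1-a+a^K\ge(1-a+a^2)^{K-1}=\Big(\frac{1+a^3}{1+a}\Big)^{K-1}>(1+a)^{1-K},
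\]
so (\ref{eq:indep}) holds whenever $R\ge1$. For a firm $i<n$, we have $a\ge1$ if firm $n$ signs and $R\ge1$ if it does not. For firm $n$, once the others have signed, the two stated conditions give $a\ge1$ and $R\ge1$ respectively.
\end{proof}

\subsection{As a mechanism to sustain investment}

So far the number of teams has been fixed. Sharing would be of less use if it led firms to rely on one another and invest less. We therefore let capacity respond to the market for labor. When the industry employs $m$ teams, including those of the project, each costs $w(m)>0$, where $w$ is nondecreasing. The project is funded externally. Let $\bar m$ be the largest $m$ with $W(m)\ge m\,w(m)$, or zero if there is none. This number is finite because $W\le1$. Put $M^*=\max(b,\bar m)$.

A \emph{free-entry outcome} is a list of firms, with their sizes and signing decisions, in which: 1.) each firm's expected prize covers its costs, and 2.) no additional firm of any size could cover its costs, whether or not it signed. We compare such outcomes with \emph{self-financing industries}. These may have any fixed number of teams, any allocation of access, and any payments between firms, provided that the total expected prize covers the total cost. They include the proprietary market without a project, a patent pool, and a monopoly.

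\begin{theorem}\label{thm:entry}
In every landscape and for every $b\ge1$, the reciprocal license has a free-entry outcome in which all firms sign. Every such outcome has exactly $M^*$ teams. By every date, it has reached fault tolerance with at least the probability of any self-financing industry.
\end{theorem}

\begin{proof}
Take $M^*-b$ signatories with one team each. If there are any, then $M^*=\bar m$, and each expects $W(\bar m)/\bar m\ge w(\bar m)$. Consider an entrant with $B$ teams. If it signs, each of its teams expects $W(M^*+B)/(M^*+B)$, which is less than $w(M^*+B)$ because $M^*+B>\bar m$. If it stays out and $B\le M^*$, Lemma~\ref{lem:join} shows that it does no better. If it stays out and $B>M^*$, each of its teams expects at most $W(B)/B<w(B)\le w(M^*+B)$. This is therefore a free-entry outcome.

Now take any free-entry outcome in which all firms sign, and let it have $m\ge b$ teams. If $m>b$, some firm covers its costs, so $m\le\bar m$. Hence $m\le M^*$ in either case. If $m<M^*$, then $M^*=\bar m$, and an entrant that signed with $\bar m-m$ teams would cover its costs. Hence $m=M^*$.

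Finally, a self-financing industry with a set $A$ of teams has a total expected prize of at most $W(|A|)$, so $|A|\le\bar m\le M^*$. It finishes no earlier than $T(A)$. By (A1) and (A2), the date $T(A)$ is stochastically no earlier than the date of a single block of $M^*$ teams.
\end{proof}

Each signatory earns the average product of its teams, as under free access to a common resource \cite{Weitzman74}. Entry therefore continues to the largest scale that the prize can finance. The theorem does not exclude other outcomes in which a large incumbent stays out. By Theorem~\ref{thm:main}, however, staying out can be an equilibrium decision in a regular landscape only if $b<b^*$.

Theorem~\ref{thm:entry} also puts the three mechanisms of \cite{BM} on an equilibrium footing. Suppose that benchmarking or a hardware agnostic layer makes $T(A)$ stochastically earlier for every $A$, or that a larger supply of labor lowers $w$. Then $\bar m$ cannot fall. Under the reciprocal license, each mechanism therefore weakly hastens fault tolerance even after entry has adjusted.

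\section{When the Project Is a Complement to the Proprietary Firms}\label{sec5}

A firm's willingness to sign does not imply that it welcomes the project. It might prefer a market in which no commons exists. We return to fixed firm sizes, and let $u_i^0$ be firm $i$'s payoff when there is no project and no sharing. When the project is present and all firms sign, its payoff is $u_i^1=B_iW(M)/M$.

In a uniform stack landscape in which success is possible, define the \emph{effective number of viable configurations} as
\[
L=\frac{\E\sum_x e^{-r\tau(x)}}{\E\max_x e^{-r\tau(x)}} .
\]
If no more than $L_0$ configurations are ever viable, then $L\le L_0$, however those configurations are related to one another.

\begin{theorem}\label{thm:comp}
\leavevmode
\begin{enumerate}
\item[(a)] In every landscape, the gain per team $(u_i^1-u_i^0)/B_i$ is nonincreasing in firm size. All firms therefore gain if and only if the largest does. The firms jointly keep at least the fraction $1-b/M$ of their former payoff.
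\item[(b)] In every uniform stack landscape in which success is possible,
\[
u_i^1\ \ge\ \frac{1}{L}\Big(\frac{M}{B_i}\Big)^{K-1}u_i^0 .
\]
Every firm is thus strictly better off if $L<(M/B_n)^{K-1}$.
\item[(c)] This cutoff is exact when $M=N$ and the project and each firm have one team. There are landscapes with $L$ arbitrarily close to $N^{K-1}$ in which every firm is strictly worse off.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The ratio $u_i^1/B_i$ is the same for all firms, while $u_i^0/B_i$ is nondecreasing in $B_i$ by Lemma~\ref{lem:scale}. Also, $\sum_iu_i^1=(1-b/M)W(M)$ and $\sum_iu_i^0\le W(M)$.

(b) Let $\mu=\E\max_xe^{-r\tau(x)}>0$. A firm earns no more than it would without rivals, and it can assemble each configuration with probability $(B_i/N)^K$, independently of $\tau$. Bounding a maximum by a sum gives
\[
u_i^0\le W(B_i)\le (B_i/N)^K L\mu .
\]
The commons can assemble a given fastest configuration with probability $(M/N)^K$, so
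\[
u_i^1\ge (B_i/M)(M/N)^K\mu>0 .
\]
Combining the two bounds proves the claim.

(c) Let $\tau(x)=0$ whenever $x_1=1$. Let one further configuration have a finite time $t>0$, and let no others be viable. Then $L=N^{K-1}+e^{-rt}$, which approaches $N^{K-1}$ as $t$ grows. With the project, a firm wins exactly when it holds bare metal approach 1, so $u_i^1=1/N$. Without the project, it still wins in that event. It also wins when it holds the further configuration and no firm holds approach 1, which has positive probability. Hence $u_i^0>1/N$.
\end{proof}

The curse of dimensionality thus determines how much room there is for complementarity. In the middle column of Table~\ref{tab1}, all nine firms gain as long as fewer than 10,000 of the 100,000 configurations are viable. If only one is viable, each firm's expected prize is multiplied by 10,000. This occurs even though the project wins one race in ten.

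These conclusions have limits. First, firms sign before they have private evidence about their designs, which suggests that the license is best introduced early in a technology's development. Second, we assume that the license can be enforced and that drawing on another team's layers carries no separate cost. Known incompatibilities would reduce the counts in Table~\ref{tab1}, although Theorem~\ref{thm:main} allows for them. Third, exclusive bare metal secures the whole prize for the winner. If shared layers let followers erode that prize, Lemma~\ref{lem:join} need not hold. The margin can be wide, since in the needle landscape a firm no larger than the commons would still sign if it kept more than $2^{1-K}$ of the prize, but we have no guarantee for all landscapes in that case. Finally, Theorem~\ref{thm:entry} concerns speed, and free entry may compete away the gains in Theorem~\ref{thm:comp}.

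Within these limits, an open-source project need not be large, or likely to win, in order to transform the race. A project with $b^*$ teams and a reciprocal license leads competing firms to search as one, and it leaves each of them better off when working designs are scarce. Lemma~\ref{lem:scale} and Theorems~\ref{thm:main} and~\ref{thm:entry} use nothing specific to quantum computing, so they apply to any race satisfying (A1) and (A2) in which one component can be kept exclusive.

\end{document}
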